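\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tcons}{T_{\mathrm{cons}}}
\newcommand{\Tcoal}{T_{\mathrm{coal}}}
\newcommand{\Tmeet}{T_{\mathrm{meet}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Voter Model Phase Transition\\ on Evolving Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the voter model on a rank one scale-free network of $N$ vertices, each of which resamples its edges at rate $\kappa$. Fernley showed that the order of the mean consensus time depends on whether the network has a giant component.

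We give a short proof of his theorem. The coalescing dual is caught in a set of moving traps, and one Dirichlet form estimate bounds the time this takes in both phases. No mixing time is needed. The argument loses no logarithms and works at every update rate: the mean consensus time has order $N+N/\kappa$ on subcritical networks and $N+\kappa^{-1}\log N$ on supercritical ones, as Fernley conjectured.

\vspace{1em}

{\footnotesize\noindent\emph{Keywords:} voter model; coalescing walks; dynamic graph; exclusion process; Dirichlet form.}
\end{abstract}

\section{Introduction}

In the voter model \cite{CS,HL}, each vertex of a graph holds one of two opinions and repeatedly replaces it with the opinion of a neighbour. On a finite graph the first question is how long it takes for one opinion to win. For static scale-free networks this was studied in \cite{FO,F22}. Fernley \cite{F} then let the network move, using the vertex updates of Jacob and M\"orters \cite{JM}, and this article gives a simpler proof of his main theorem.

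Fix $\beta>0$ and $\gamma\in[0,1)$. For distinct $i,j\in[N]=\{1,\dots,N\}$ put
\[
w_i=\Big(\frac Ni\Big)^{\gamma},\qquad
\lambda_{ij}=\frac{\beta w_iw_j}{N},\qquad
p_{ij}=1-e^{-\lambda_{ij}}.
\]
The simple Norros--Reittu graph \cite{NR} contains each edge $\{i,j\}$ independently with probability $p_{ij}$. We write $\cL$ for its law, and call it \emph{subcritical} if $\beta+2\gamma<1$ and \emph{supercritical} if $\beta+2\gamma>1$. Comparing sums with integrals gives
\begin{equation}\label{eq_weights}
w_i\geq1,\qquad
\sum_i w_i\leq\frac N{1-\gamma},\qquad
\sum_i w_i^2\leq\frac N{1-2\gamma}\quad\text{if }\gamma<\tfrac12.
\end{equation}

\begin{definition}[The evolving network]
Let $G_0\sim\cL$. Each vertex $v$ \emph{updates} at rate $\kappa>0$, at which moment all pairs containing $v$ are sampled afresh according to $\cL$. The resulting process $(G_t)_{t\geq0}$ is stationary and reversible.
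\end{definition}

\begin{definition}[The voter model]
Give each ordered pair $(i,j)$ an independent Poisson clock of rate $1$. A ring at a time when $\{i,j\}\in G_t$ is an \emph{arrow} $i\to j$, and makes $i$ adopt the opinion of $j$. The initial opinions are i.i.d.\ $\operatorname{Bernoulli}(u)$ for a fixed $u\in(0,1)$, independent of everything else. The \emph{consensus time} $\Tcons$ is the first time at which all opinions agree.
\end{definition}

A \emph{walker} is a particle that follows the arrows: at an arrow $i\to j$, a walker at $i$ jumps to $j$. Start a walker at every vertex and let $\Tcoal$ be the first time they are all at one place. Let $\Tmeet$ be the meeting time of two walkers with independent uniform starting points. We use the standard duality \cite{L} in the following form.

\begin{lemma}\label{lem_dual}
For all $t\geq0$,
\[
2u(1-u)\,\p(\Tmeet>t)\leq\p(\Tcons>t)\leq\p(\Tcoal>t).
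\]
\end{lemma}

\begin{proof}
The opinion of a vertex at time $t$ is the initial opinion at the end of the path that follows the arrows backwards from time $t$. Reversing time on $[0,t]$ preserves the joint law of the graph and the clocks, so these paths are distributed as walkers. If they all merge, there is consensus. If two of them do not merge, they find different opinions with probability $2u(1-u)$.
\end{proof}

Throughout, $N$ is sufficiently large and constants depend only on $\beta,\gamma,u$, never on $\kappa$. An event holds \emph{with high probability} if its probability tends to $1$ as $N\to\infty$. Here is the theorem to be reproved, with $\Theta^{\log N}$ denoting an order up to powers of $\log N$.

\begin{theorem}[\cite{F}, Theorem 2.1]\label{thm_fernley}
Let $\alpha\in\mathbb R$ and $1/\kappa=\Theta(N^\alpha)$. If $\beta+2\gamma<1$, then $\E(\Tcons)$ is $\Theta^{\log N}(N)$ for $\alpha\leq0$ and $\Theta(N^{1+\alpha})$ for $\alpha>0$. If $\beta+2\gamma>1$, then it is $\Theta^{\log N}(N)$ for $\alpha<1$, and it is $\Theta(N^\alpha\log N)$ for $\alpha>1$ provided that $\beta\geq3$.
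\end{theorem}

\section{Main results}

Our proof does not need to distinguish between ranges of $\kappa$, and so it yields the sharper statement proposed in \cite{F}, Conjecture 2.2.

\begin{theorem}\label{thm_main}
For any $\kappa=\kappa(N)>0$,
\[
\E(\Tcons)=
\begin{cases}
\Theta\left(N+\dfrac N\kappa\right), & \beta+2\gamma<1,\\[10pt]
\Theta\left(N+\dfrac{\log N}\kappa\right), & \beta+2\gamma>1.
\end{cases}
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm_fernley} and \ref{thm_main}]
Theorem \ref{thm_main} follows from Lemma \ref{lem_dual} and the four propositions in Table \ref{table_cases}. Substituting $1/\kappa=\Theta(N^\alpha)$ gives every case of Theorem \ref{thm_fernley}, with no polylogarithmic corrections and no need for $\beta\geq3$.
\end{proof}

\begin{table}[ht]
\caption{Where each bound is proved}\label{table_cases}
\vspace{0.5em}\centering
\renewcommand{\arraystretch}{1.3}
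\begin{tabular}{lcc}
\hline
 & Lower bound & Upper bound\\
\hline
Subcritical & Proposition \ref{prop_meet} & Proposition \ref{prop_sub}\\
Supercritical & Propositions \ref{prop_meet} and \ref{prop_isolated} & Proposition \ref{prop_super}\\
\hline
\end{tabular}
\end{table}

\subsection{Discussion}

The work in \cite{F} lies mostly in the upper bounds, which proceed by waiting for walkers to mix. This takes estimates on degree histories, mixing times for two walkers and for $N$ walkers, birthday estimates, a flow in the product chain, and the diameter and mixing theorems of \cite{F22}.

We instead compare the walkers with an exclusion process of \emph{traps}. The traps are stationary from the start, so there is nothing to wait for. The rate at which they catch a walker is bounded by an eigenvalue, which we estimate from a single sample of the static graph. The only nonelementary result we quote is the existence of the giant component (Theorem \ref{thm_giant}).

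Several ideas are borrowed. The two obstructions to consensus, walkers in separate components and vertices that stay isolated, are those found in \cite{F}. Removing particles in stages, with a shrinking group responsible for catching the others, is the strategy of Oliveira \cite{O} on static graphs. That exclusion dominates coalescing walks is a standard observation. Hermon and Sousi \cite{HS} used the Dirichlet form of the joint chain of walker and environment to study dynamical percolation.

Lemma \ref{lem_expander} is assembled from known arguments. The absence of small balanced cuts in the giant is due to Luczak and McDiarmid \cite{LM}; see also \cite{BJR}. Deleting a largest sparse set is a standard way to extract an expander \cite{K19}, and linear expanders in the supercritical Erd\H{o}s--R\'enyi graph appear in \cite{BKW,K18}. For recent work on meeting and coalescence in the static Erd\H{o}s--R\'enyi graph, see \cite{KPT}.

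\begin{remark}[The critical line]
When $\beta+2\gamma=1$, the propositions below place $\E(\Tcons)$ between the two orders of Theorem \ref{thm_main}. As in \cite{F}, its order for slow updates is left open.
\end{remark}

\section{Lower bounds}

The first two lower bounds come from counting paths.

\begin{proposition}\label{prop_meet}
For all parameters, $\E(\Tcons)=\Omega(N)$. If $\beta+2\gamma<1$, then also $\E(\Tcons)=\Omega(N/\kappa)$.
\end{proposition}

\begin{proof}
Let $P_\ell$ be the expected number of directed self-avoiding paths with $\ell\geq1$ edges in a graph of law $\cL$. Since $p_{ij}\leq\lambda_{ij}$,
\[
P_\ell\leq\Big(\frac\beta N\Big)^{\ell}\Big(\sum_iw_i\Big)^2\Big(\sum_iw_i^2\Big)^{\ell-1}.
\]
By \eqref{eq_weights} we always have $P_1=O(N)$. In the subcritical case $\beta/(1-2\gamma)<1$, so $\sum_\ell(\ell+1)P_\ell=O(N)$.

Until they meet, two walkers use different clocks. We may therefore replace them by walkers $X,Y$ driven by independent clocks on the same evolving graph. Walkers have symmetric jump rates in every graph, so $(X_t,Y_t,G_t)$ is stationary, with $X_t,Y_t$ uniform and the three coordinates independent.

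The mean rate at which one walker jumps onto the other is $2P_1/N^2$. Hence
\[
\p(\Tmeet\leq t)\leq\frac1N+\frac{2P_1t}{N^2}=O\Big(\frac{1+t}N\Big).
\]

Now let the graph be subcritical. To meet, the walkers must first share a component, and at time $0$ they do so with probability at most $1/N+\sum_\ell P_\ell/N^2$. Their own steps never change their components. If an update at $v$ brings them into one component, then the new graph has a path from $X$ to $Y$ containing $v$. An update at $v$ preserves the stationary law, and a path with $\ell$ edges contains $\ell+1$ vertices, so such updates occur at total mean rate at most $\kappa\sum_\ell(\ell+1)P_\ell/N^2$. Hence
\[
\p(\Tmeet\leq t)=O\Big(\frac{1+\kappa t}N\Big).
\]

Take $t$ to be a small multiple of $N$ in the first bound, and of $N/\kappa$ in the second. Then $\p(\Tmeet>t)\geq1/2$, and Lemma \ref{lem_dual} applies.
\end{proof}

The logarithm comes from vertices that have no neighbour for a long time.

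\begin{proposition}\label{prop_isolated}
For all parameters, $\E(\Tcons)=\Omega(\kappa^{-1}\log N)$.
\end{proposition}

\begin{proof}
Let $t=\delta\kappa^{-1}\log N$ with $0<\delta\leq1/4$, and let $U_j\sim\operatorname{Pois}(\delta\log N)$ count the updates at $j$ during $[0,t]$. Put
\[
I=\{i>N/2:U_i=0\},\qquad Z=\frac{2\beta}N\sum_jw_j(1+U_j).
\]
By \eqref{eq_weights} we can fix $\delta$ so that $\E(Z)\leq\frac18\log N$. The size of $I$ is binomial with mean at least $N^{3/4}/2$. So with probability at least $1/2-o(1)$,
\begin{equation}\label{eq_good}
|I|\geq N^{3/4}/3\qquad\text{and}\qquad Z\leq\tfrac14\log N.
\end{equation}

Condition on values of $(U_j)_j$ satisfying \eqref{eq_good}. Each pair $\{i,j\}$ is sampled $1+U_i+U_j$ times, and all samples are independent. A vertex $i\in I$ has $w_i\leq2$, so it is isolated throughout $[0,t]$ with probability at least $e^{-Z}$. The number $J$ of such vertices thus has conditional mean $m\geq N^{1/2}/3$.

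For distinct $i,j\in I$, the two isolation events share only the single sample of $\{i,j\}$. Their joint probability is therefore $e^{\lambda_{ij}}\leq e^{4\beta/N}$ times the product of their probabilities. So $J$ has conditional variance at most $m+(e^{4\beta/N}-1)m^2=o(m^2)$, and Chebyshev's inequality gives $J\geq2$ with high probability.

Two vertices that stay isolated keep their initial opinions, which differ with probability $2u(1-u)$. Hence $\p(\Tcons>t)\geq u(1-u)-o(1)$.
\end{proof}

\section{Upper bounds}

We bound $\Tcoal$ by comparison with an exclusion process driven by the same arrows.

\begin{definition}[Traps]
A set of \emph{traps} $K_t\subseteq[N]$ evolves as follows. At an arrow $i\to j$, a trap at $i$ moves to $j$ unless there is already a trap at $j$, in which case it stays. A walker $X$ is \emph{caught} at time $t$ if $X_t\in K_t$.
\end{definition}

Two properties make this useful. First, a caught walker stays caught: if it follows an arrow $i\to j$, then $j$ holds a trap afterwards, and a trap only leaves along an arrow that the walker also follows. Second, the rates of $K_t$ are symmetric in every graph. So if $K_0$ is a uniform $k$-set independent of $G_0$, then $K_t$ is a uniform $k$-set independent of $G_t$.

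For $1\leq k<N$ define the survival probability
\[
s_k(t)=\p(X_t\notin K_t),
\]
where $(X_0,K_0)$ is independent of $G_0$ and uniform among pairs $(x,K)$ with $|K|=k$ and $x\notin K$.

\begin{lemma}\label{lem_thin}
Let $a>0$ and $b\geq0$, possibly depending on $N$ and $\kappa$, and put $\tau_k=a/k+b$. If $s_k(t)\leq e^{-t/\tau_k}$ for all $1\leq k<N$ and $t\geq0$, then $\E(\Tcoal)=O(a+b\log N)$.
\end{lemma}

\begin{proof}
Let $k_r=\min\{2^{2^r-1},N\}$, so that $k_0=1$, and let $R$ be the first index with $k_R=N$. Fix $z\geq2$. Begin with a trap on every vertex and run stages $r=R-1,\dots,0$, in this order. Stage $r$ starts with $k_{r+1}$ traps. We keep a uniformly chosen $k_r$ of them, replace each of the others by a new walker, and run for time $z2^{r+1}\tau_{k_r}$. The stage \emph{fails} if one of its new walkers is not caught by the end of it.

Suppose no stage fails. By induction, each of the original $N$ walkers is caught at the end of every stage: either its trap was kept, or it moves together with the new walker that replaced its trap. Only one trap remains at the end, so all walkers have coalesced by time $zL$, where
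\[
L=\sum_{r<R}2^{r+1}\Big(\frac a{k_r}+b\Big)\leq 6a+4b(1+\log_2N).
\]
Here the bound on the second term uses $k_{R-1}<N$.

We do not condition on the outcome of earlier stages, so each stage starts with a uniform set of traps independent of the current graph. A uniformly chosen new walker and the kept traps therefore have the initial law in the definition of $s_{k_r}$. By a union bound, stage $r$ fails with probability at most
\[
k_{r+1}e^{-z2^{r+1}}\leq(2e^{-z})^{2^{r+1}}.
\]
Summing over $r$ gives $\p(\Tcoal>zL)\leq2e^{-z}$ for all $z\geq2$, so $\E(\Tcoal)\leq3L$.
\end{proof}

The next lemma reduces $s_k$ to a question about the static graph. For a graph $g$ and a function $\varphi:[N]\to\mathbb R$, write
\[
\cE_g(\varphi)=\sum_{\{i,j\}\in g}\big(\varphi(i)-\varphi(j)\big)^2.
\]

\begin{lemma}\label{lem_catch}
Let $1\leq k<N$ and $\theta,\Lambda>0$. Suppose that for each $k$-set $K$ there are random variables $W_x\in[0,1]$, $x\notin K$, defined jointly with $G\sim\cL$, such that $\E(W_x)\geq\theta$ and, almost surely,
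\begin{equation}\label{eq_static}
\sum_{x\notin K}W_x\,\varphi(x)^2\leq\Lambda\,\cE_G(\varphi)\qquad\text{for all $\varphi$ vanishing on $K$.}
\end{equation}
Then $s_k(t)\leq e^{-t/\tau}$ for all $t\geq0$, where $\tau=3(\Lambda+1/\kappa)/\theta$.
\end{lemma}

\begin{proof}
Let $Q$ be the generator of $(X_t,K_t,G_t)$, killed when the walker is caught. It acts on functions $f(x,K,g)$, which we set to $0$ for $x\in K$, with inner product
\[
\langle f,f'\rangle=\sum_{K}\sum_{x\notin K}\E\big(f(x,K,G)f'(x,K,G)\big).
\]
Before killing, each transition changes just one coordinate. So $Q$ is a sum of three operators. Each is self-adjoint, and we consider its contribution to $\langle f,-Qf\rangle$.
\begin{itemize}
\item The walker crosses each edge at rate $1$ and is killed on entering $K$. This contributes $\sum_K\E\big(\cE_G(f(\cdot,K,G))\big)$.
\item The traps move with symmetric rates, with killing when one lands on $x$. This contribution is nonnegative.
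\item The graph has generator $\kappa\sum_v(\Pi_v-I)$, where $\Pi_v$ averages over the pairs containing $v$. The $\Pi_v$ are commuting orthogonal projections on $L^2(\cL)$ whose product is the expectation. Diagonalising them together gives $\sum_v(I-\Pi_v)\geq I-\prod_v\Pi_v$, a form of the Efron--Stein inequality. So this contributes at least $\kappa\sum_K\sum_{x}\Var f(x,K,G)$.
\end{itemize}

Fix $K$ and $x\notin K$, and write $F=f(x,K,G)$. We have
\[
\theta\,(\E F)^2\leq\E\big(W_x(\E F)^2\big)\leq2\,\E(W_xF^2)+2\Var F.
\]
As $\theta\leq1$, it follows that $\theta\,\E(F^2)\leq2\,\E(W_xF^2)+3\Var F$. Sum over $x$ and $K$, and apply \eqref{eq_static} with $\varphi=f(\cdot,K,G)$:
\[
\theta\langle f,f\rangle
\leq2\Lambda\sum_K\E\big(\cE_G(f(\cdot,K,G))\big)+3\sum_K\sum_x\Var f(x,K,G)
\leq3\Big(\Lambda+\frac1\kappa\Big)\langle f,-Qf\rangle.
\]
Thus every eigenvalue of $-Q$ is at least $1/\tau$, and $s_k(t)=\langle1,e^{tQ}1\rangle/\langle1,1\rangle\leq e^{-t/\tau}$.
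\end{proof}

It remains to choose the weights $W_x$ in each phase.

\subsection{Without giant component}

Here it is enough to ask that the walker be next to a trap.

\begin{proposition}\label{prop_sub}
For all parameters, $\E(\Tcoal)=O(N+N/\kappa)$.
\end{proposition}

\begin{proof}
Let $W_x$ be the indicator that $x$ has a neighbour in $K$. If it does, then $\varphi(x)^2$ is the term of $\cE_G(\varphi)$ for an edge from $x$ to $K$. Different $x\notin K$ use different edges, so \eqref{eq_static} holds with $\Lambda=1$. Since $\lambda_{ij}\geq\beta/N$,
\[
\E(W_x)\geq1-e^{-\beta k/N}\geq(1-e^{-\beta})\frac kN.
\]
By Lemma \ref{lem_catch}, Lemma \ref{lem_thin} applies with $a=O(N+N/\kappa)$ and $b=0$.
\end{proof}

\subsection{With giant component}

In the supercritical phase we ask instead that the walker share a well-connected set with many traps. We build this set from the giant component.

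\begin{theorem}[\cite{BJR}, Theorem 3.1 and Remark 2.4]\label{thm_giant}
If $\beta+2\gamma>1$, there is $\zeta>0$ such that, with high probability, a graph of law $\cL$ has a component with at least $\zeta N$ vertices.
\end{theorem}

This is the case of the kernel $\beta(st)^{-\gamma}$ on $(0,1]^2$ with vertex types $i/N$. Its integral operator has norm $\beta\int_0^1s^{-2\gamma}\,\mathrm ds$, which exceeds $1$ exactly when $\beta+2\gamma>1$.

\begin{lemma}\label{lem_expander}
If $\beta+2\gamma>1$, there are constants $c,C>0$ and a random set $B\subseteq[N]$, defined jointly with $G\sim\cL$, such that $\p(x,y\in B)\geq c$ for all distinct $x,y\in[N]$ and, almost surely,
\begin{equation}\label{eq_poincare}
\sum_{x,y\in B}\big(\varphi(x)-\varphi(y)\big)^2\leq CN\,\cE_G(\varphi)\qquad\text{for all }\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1)$ with $\beta-2\varepsilon>\max\{0,1-2\gamma\}$. Because $w_i\geq1$, we can construct $G$ to contain three independent graphs: a Norros--Reittu graph $G^1$ with parameters $\beta-2\varepsilon$ and $\gamma$, and two Erd\H{o}s--R\'enyi graphs $G^2,G^3$ with edge probability $q=1-e^{-\varepsilon/N}$.

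With high probability $G^1$ has a component $V$ of size $n\geq\zeta N$, by Theorem \ref{thm_giant}. Condition on such a $G^1$ and fix a spanning tree of $V$. Let $H$ be this tree together with the edges of $G^2$ inside $V$. We write $d(x)\geq1$ for degrees in $H$, put $\vol(S)=\sum_{x\in S}d(x)$, and let $e(S,S')$ count the edges of $H$ between $S$ and $S'$.

\medskip\noindent\emph{Step 1: balanced cuts are large.}
Call $S\subseteq V$ \emph{balanced} if $n/3\leq|S|\leq2n/3$. The number of edges of $G^2$ from a balanced $S$ to $V\setminus S$ is binomial, with mean at least $2qn^2/9\geq2\rho n$ for $\rho=\varepsilon\zeta/10$. By the Chernoff bound, it is at most $\rho n$ with probability at most $e^{-\rho n/4}$.

A subset of $V$ is determined, up to complement, by the tree edges that it cuts. So at most $2(e/\delta)^{\delta n}$ subsets cut $\delta n$ or fewer tree edges. Fix $\delta\in(0,\rho)$ with $\delta\log(e/\delta)<\rho/4$. A union bound over these subsets shows that, with high probability,
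\begin{equation}\label{eq_cuts}
e(S,V\setminus S)>\delta n\quad\text{for all balanced }S,\qquad\text{and}\qquad\vol(V)\leq4n.
\end{equation}
The second statement holds because the number of edges of $G^2$ inside $V$ is binomial with mean at most $n/2$. If the giant $V$ does not exist or \eqref{eq_cuts} fails, set $B=\emptyset$. From now on assume otherwise.

\medskip\noindent\emph{Step 2: an expanding subset.}
Put $h=\delta/4$ and call $S\subseteq V$ \emph{sparse} if $e(S,V\setminus S)\leq h\vol(S)$. The empty set is sparse, and by \eqref{eq_cuts} no balanced set is. Let $S$ be a largest sparse set of size at most $2n/3$. Then $|S|<n/3$, so $A=V\setminus S$ has more than $2n/3$ vertices.

If $D\subseteq A$ is nonempty and $|D|\leq|A|/2$, then $|S\cup D|\leq(n+|S|)/2<2n/3$. By maximality $S\cup D$ is not sparse. Its boundary has at most $h\vol(S)+e(D,A\setminus D)$ edges, and therefore
\[
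e(D,A\setminus D)\geq h\vol(D).
\]

We now run the usual proof of Cheeger's inequality \cite{AM}. Given $\varphi$, let $m$ be a median of its values on $A$, and let $\psi$ be the positive or the negative part of $\varphi-m$ on $A$. Apply the last display to $D=\{\psi^2>s\}$, integrate over $s>0$, and use Cauchy--Schwarz:
\[
h\sum_{x\in A}d(x)\psi(x)^2
\leq\sum_{\substack{\{x,y\}\in H\\ x,y\in A}}\big|\psi(x)^2-\psi(y)^2\big|
\leq\cE_G(\varphi)^{1/2}\Big(2\sum_{x\in A}d(x)\psi(x)^2\Big)^{1/2}.
\]
Rearranging, using $d\geq1$, and adding the two parts gives
\begin{equation}\label{eq_cheeger}
\sum_{x\in A}\big(\varphi(x)-m\big)^2\leq4h^{-2}\,\cE_G(\varphi).
\end{equation}

\medskip\noindent\emph{Step 3: giving every vertex a chance.}
The set $A$ depends only on $G^1$ and $G^2$. Call an edge of $G^3$ \emph{isolated} if it meets no other edge of $G^3$. Let $B$ be the set of $x\in[N]$ joined by an isolated edge to some $x'\in A$.

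The map $x\mapsto x'$ is injective, and each edge arises as $\{x,x'\}$ at most twice. So by \eqref{eq_cheeger},
\[
\sum_{x\in B}\big(\varphi(x)-m\big)^2
\leq2\sum_{x\in B}\big(\varphi(x)-\varphi(x')\big)^2+2\sum_{x\in B}\big(\varphi(x')-m\big)^2
\leq(4+8h^{-2})\,\cE_G(\varphi).
\]
The left side of \eqref{eq_poincare} is at most $4N$ times the first sum, which proves \eqref{eq_poincare}.

Finally, fix distinct $x,y$. For distinct $x',y'\in A\setminus\{x,y\}$, both $\{x,x'\}$ and $\{y,y'\}$ are isolated edges with probability at least $q^2(1-q)^{4N}$. These events are disjoint for different $(x',y')$, so
\[
\p(x,y\in B\mid G^1,G^2)\geq(|A|-2)(|A|-3)\,q^2e^{-4\varepsilon}=\Omega(1).
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_super}
If $\beta+2\gamma>1$, then $\E(\Tcoal)=O(N+\kappa^{-1}\log N)$.
\end{proposition}

\begin{proof}
Take $B$ from Lemma \ref{lem_expander}. For a $k$-set $K$ and $x\notin K$, put
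\[
W_x=\frac1k\sum_{y\in K}\mathbf 1_{\{x,y\in B\}}.
\]
Then $W_x\in[0,1]$ and $\E(W_x)\geq c$. If $\varphi$ vanishes on $K$, then by \eqref{eq_poincare},
\[
\sum_{x\notin K}W_x\,\varphi(x)^2
=\frac1k\sum_{x\in B\setminus K}\;\sum_{y\in B\cap K}\big(\varphi(x)-\varphi(y)\big)^2
\leq\frac{CN}k\,\cE_G(\varphi).
\]
So Lemma \ref{lem_catch} holds with $\theta=c$ and $\Lambda=CN/k$, and Lemma \ref{lem_thin} applies with $a=O(N)$ and $b=O(1/\kappa)$.
\end{proof}

\end{document}
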